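\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\gp}{\mathfrak{gp}}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\ST}{\mathbf S}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gp}{Gp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fchar}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}

\title[Hyperelliptic jacobians with big monodromy]{A short proof of Zarhin's theorem on hyperelliptic jacobians with big monodromy}
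\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u(x)$ be a polynomial of degree $2g$ with Galois group $\ST_{2g}$ or $\A_{2g}$. Zarhin proved that if $g\ge3$ and $t_1,t_2$ are congruent at a suitable place, then the jacobian of $y^2=(x-t_1)(x-t_2)u(x)$ has endomorphism ring $\Z$ and, over a finitely generated field, has big monodromy. We give a short proof of the whole theorem that also covers $g=2$. It uses no classification of linear groups or Lie algebras, no lifting theorem and no earlier big monodromy theorem.
\end{abstract}

\maketitle

\section{Statements}\label{intro}

Throughout, $K$ is a field with $\fchar(K)\ne2$. We fix an algebraic closure $\bar K$ and put $\Gal(K)=\Aut(\bar K/K)$. The letters $\ell$ and $q$ denote primes other than $\fchar(K)$. ``Almost all'' means all but finitely many, and ``finitely generated'' refers to the prime subfield.

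For an abelian variety $X$ over $K$, let $\End(X)$ be its ring of endomorphisms over $\bar K$, let $X_m$ be the $m$-torsion of $X(\bar K)$, and let $T_\ell(X)$ and $V_\ell(X)=T_\ell(X)\otimes\Q_\ell$ be the Tate modules. The images of $\Gal(K)$ in $\Aut(T_\ell(X))$ and $\Aut(X_\ell)$ are denoted by $G_{\ell,X,K}$ and $\tilde G_{\ell,X,K}$. A principal polarization provides $T_\ell(X)$ and $X_\ell$ with perfect alternating forms; on a jacobian we always take the canonical one. We write $\Sp$ and $\Gp$ for the groups of isometries and of similitudes of such a form. Thus $G_{\ell,X,K}\subset\Gp(T_\ell(X))$, and the multiplier is the cyclotomic character.

For $g\ge3$ the following statement is the main result of Zarhin's paper \cite[Th.~1.3]{Z}. That paper builds on \cite{ZPLMS} and on work of Hall \cite{Hall}.

\begin{thm}\label{main}
Let $g\ge2$. Let $R$ be a discrete valuation ring with fraction field $K$, maximal ideal $\m$ and residue field $k$, where $\fchar(k)\ne2$. Let $u(x)\in R[x]$ have degree $2g$, unit leading coefficient and unit discriminant, and let its Galois group over $K$ be $\ST_{2g}$ or $\A_{2g}$. Let $t_1,t_2\in R$ satisfy
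$$t_1\ne t_2,\qquad t_1-t_2\in\m,\qquad u(t_1),u(t_2)\notin\m .$$
Put $f(x)=(x-t_1)(x-t_2)u(x)$ and let $X$ be the jacobian of $y^2=f(x)$. Then $\End(X)=\Z$, so that $X$ is absolutely simple. When $K$ is finitely generated, the following also hold.
\begin{itemize}
\item[(i)] For every $\ell\ne\fchar(K)$, the group $G_{\ell,X,K}$ is open and of finite index in $\Gp(T_\ell(X))$.
\item[(ii)] Let $L/K$ be a finite extension. For almost all $\ell$,
$$G_{\ell,X,L}\supset\Sp(T_\ell(X)),\qquad \tilde G_{\ell,X,L}\supset\Sp(X_\ell).$$
If $\fchar(K)=0$, then for almost all $\ell$,
$$G_{\ell,X,L}=\Gp(T_\ell(X)),\qquad \tilde G_{\ell,X,L}=\Gp(X_\ell).$$
\end{itemize}
\end{thm}

\begin{ex}
The polynomial $x^4-x-1$ has Galois group $\ST_4$ over $\Q$ and discriminant $-283$. So the theorem applies, with $R=\Z_{(3)}$, to the genus two curve $y^2=x(x-3)(x^4-x-1)$.
\end{ex}

The proof in \cite{Z} has three parts. The computation of $\End(X)$ uses minimal covers of $\A_{2g}$ and Silverberg's theorem that all endomorphisms are defined over $K(X_4)$. Assertion (i) uses the classification of irreducible Lie algebras containing an operator of rank one \cite{GQS}, together with a second argument, from \cite{ZMMJ}, for $\ell=\fchar(k)$. Assertion (ii) is deduced, by Serre's lifting theorem, from the big monodromy theorem of Hall \cite{Hall} and Arias-de-Reyna, Gajda and Petersen \cite{AGP}. That theorem in turn relies on the classification of irreducible groups generated by transvections \cite{ZS}.

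This note replaces these parts by three direct arguments.
\begin{itemize}
\item An isotypic component of $X$ has at most $g$ conjugates, so its $2$-torsion is stable under $\A_{2g}$. This forces $X$ to be isotypic (Lemma \ref{isotypic}).
\item A computation with three vectors, done over $\Z_\ell$, produces all transvections from a single one (Lemma \ref{trans}). It replaces both the classification and the lifting theorem.
\item We prove (ii) first. One Frobenius element then gives (i), by the same argument for every $\ell$, including $\fchar(k)$ (Lemma \ref{transfer}).
\end{itemize}
We keep two steps of the earlier proofs and prove them in full. One is Zarhin's use of the action of $\End(X)$ on a one-dimensional torus. The other is Hall's ramification argument, which specialization allows us to use over global fields only.

Section \ref{groups} contains the linear algebra. Sections \ref{AV} and \ref{toric} apply it to abelian varieties; the general theorems quoted there are stated in \ref{facts} and \ref{neron}. Section \ref{two} treats points of order $2$, and Section \ref{proof} completes the proof of Theorem \ref{main}.

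\section{Symplectic groups}\label{groups}

A finite-dimensional representation of a group is \emph{primitive} if it is irreducible and is not a direct sum of two or more nonzero subspaces permuted by the group. If a subgroup acts primitively, then so does the whole group.

\begin{sect}\label{notation}
Let $T$ be a free $\Z_\ell$-module of rank $2g$ with a perfect alternating form $e$, and put $T^\circ=T\setminus\ell T$. We call $x,y\in T^\circ$ \emph{neighbours}, and write $x\sim y$, if $e(x,y)$ is a unit. For $v\in T^\circ$ and $c\in\Z_\ell$ define the transvection
$$\tau_v^c(x)=x+c\,e(x,v)\,v .$$
The map $c\mapsto\tau_v^c$ is a continuous homomorphism. If $\sigma$ is a similitude with multiplier $\mu$, then $\sigma\tau_v^c\sigma^{-1}=\tau_{\sigma v}^{c/\mu}$.

We recall the classical proof that transvections generate $\Sp(T)$. If $x\sim y$, a transvection along $y-x$ takes $x$ to $y$. Any two elements of $T^\circ$ have a common neighbour, so the group generated by transvections is transitive on $T^\circ$. If $e(x,y)=e(x,y')=1$, then $y\sim y'$ or $y\sim x+y\sim y'$, and the corresponding transvections fix $x$. So this group is transitive on hyperbolic pairs, and we conclude by induction on $g$.
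\end{sect}

The analogue of the next lemma over $\F_\ell$ is known; see \cite[Th.~1.1]{HallDuke}, and \cite{ADW} for a longer self-contained proof over all finite fields of characteristic at least $5$. The plan of showing that the directions of transvections are closed under addition comes from the proof of the Kazhdan--Margulis theorem in \cite[\S5]{Deligne}. The graph in Step 1 is also a standard tool \cite{BH}.

\begin{lem}\label{trans}
Let $\ell\ge5$ and let $G$ be a closed subgroup of $\Gp(T)$ that acts primitively on $T/\ell T$. If $G$ contains a transvection $\tau_v^c$ with $v\in T^\circ$ and $c\in\Z_\ell^*$, then $G\supset\Sp(T)$.
\end{lem}

\begin{proof}
Let $D$ be the set of $v\in T^\circ$ such that $\tau_v^c\in G$ for all $c\in\Z_\ell$. We must show that $D=T^\circ$. The set $D$ is nonempty because $G$ is closed, and it is stable under $G$ and $\Z_\ell^*$. Applying to $v$ the transvections along $w$, we see that
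\begin{equation}\label{line}
v,w\in D,\quad v\sim w\quad\Longrightarrow\quad v+\Z_\ell w\subset D .
\end{equation}

\emph{Step 1. The set $D$ spans $T/\ell T$, and the graph $(D,\sim)$ is connected.} The first claim follows from irreducibility. The connected components of the graph span pairwise orthogonal nonzero subspaces of $T/\ell T$, which $G$ permutes. Their sum is the whole space, and it is direct because the form is nondegenerate. By primitivity there is only one component. Note also that every element of $T^\circ$ has a neighbour in $D$, since $D$ spans.

\emph{Step 2. Any three elements of $T^\circ$ have a common neighbour in $D$.} Call a triple good if it has one. Suppose that $(x_1,x_2,y)$ has the common neighbour $z\in D$, that $y\in D$, and that $y'\sim y$. By \eqref{line}, $z+cy\in D$ for all $c$. Each of $x_1,x_2,y'$ is a neighbour of $z$ or of $y$. It is therefore a neighbour of $z+cy$ for all $c$ outside at most one residue class modulo $\ell$. Since $\ell>3$, the triple $(x_1,x_2,y')$ is good.

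Thus in a good triple an entry lying in $D$ may be replaced by any of its neighbours. Start from the good triple $(v,v,v)$, where $v\in D$, and move the entries one at a time. By Step 1 we reach every triple.

\emph{Step 3. If $v,w\in D$, $c\in\Z_\ell$ and $x=v+cw\in T^\circ$, then $x\in D$.} By \eqref{line} we may assume $v\not\sim w$. Let $z\in D$ be a common neighbour of $v,w,x$. Then
$$v\sim z,\qquad v+z\sim w,\qquad x+z\sim z .$$
Three applications of \eqref{line} show in turn that $v+z$, $x+z$ and $x$ lie in $D$.

By Step 1, $D$ contains a basis $v_1,\dots,v_{2g}$ of $T$. Given $x=\sum c_iv_i\in T^\circ$, renumber the basis so that $c_1$ is a unit. Then all the partial sums lie in $T^\circ$, so they lie in $D$ by Step 3. Hence $x\in D$.
\end{proof}

\begin{sect}\label{generic}
Let $V$ be a symplectic space of dimension $2g$ over a field of characteristic zero. The eigenvalues of $\gamma\in\Gp(V)$ can be listed as $\alpha_i$ ($i=\pm1,\dots,\pm g$), with each $\alpha_i\alpha_{-i}$ equal to the multiplier. The Lie algebra $\ssp(V)$ has $2g^2$ roots, namely the differences $\varepsilon_i-\varepsilon_j$ ($i\ne j$) of the weights $\varepsilon_i=-\varepsilon_{-i}$ of $V$. The ratio $\alpha_i/\alpha_j$ depends only on $\varepsilon_i-\varepsilon_j$. So these ratios, including $1$, take at most $2g^2+1$ values. We call $\gamma$ \emph{generic} if they take exactly $2g^2+1$ values. This property depends only on the characteristic polynomial of $\gamma$.
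\end{sect}

\begin{lem}\label{lie}
Suppose that the ground field is algebraically closed. Let $\g\subset\gp(V)$ be a Lie subalgebra that acts irreducibly on $V$ and is normalized by a generic element $\gamma$. Then $\g\supset\ssp(V)$.
\end{lem}

\begin{proof}
The ratios attached to the $2g^2$ roots are distinct and differ from $1$. Hence $\gamma$ is diagonal in a symplectic basis $(b_i)$, and its eigenspaces in $\gp(V)$ are the diagonal subalgebra and the root lines. So $\g$ is spanned by some diagonal matrices and the root lines of some set $\Psi$ of roots. Taking brackets shows that a root which is a sum of two elements of $\Psi$ lies in $\Psi$.

Fix $j$, and let $U$ be the span of $b_j$ and of the $b_i$ with $\varepsilon_i-\varepsilon_j\in\Psi$. Let $b_i\in U$. A root vector for $\beta\in\Psi$ either kills $b_i$ or sends it to a multiple of some $b_m$, where $\beta=\varepsilon_m-\varepsilon_i$. In the second case either $m=j$ or $\varepsilon_m-\varepsilon_j=\beta+(\varepsilon_i-\varepsilon_j)\in\Psi$. Thus $U$ is $\g$-stable, and $U=V$. As $j$ was arbitrary, $\Psi$ contains every root. The root lines generate $\ssp(V)$.
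\end{proof}

\section{Abelian varieties over finitely generated fields}\label{AV}

In this section $K$ is infinite and finitely generated, and $X$ is a principally polarized abelian variety over $K$ of dimension $g\ge1$.

\begin{sect}\label{facts}
We use Hilbert's irreducibility theorem and the following general results.
\begin{itemize}
\item[(A)] (Faltings, Zarhin \cite{FW,Z76,Z77,Z85}.) The Galois module $V_\ell(X)$ is semisimple with commutant $\End_K(X)\otimes\Q_\ell$. For almost all $\ell$, the module $X_\ell$ is semisimple with commutant $\End_K(X)\otimes\F_\ell$. Hence if $\End(X)=\Z$, each open subgroup of $\Gal(K)$ acts absolutely irreducibly on every $V_\ell(X)$, and irreducibly on almost all $X_\ell$.

\item[(B)] (Grothendieck \cite[3.5, 3.6]{SGA7}.) Let $K$ be a global field. After a finite extension of $K$, the variety $X$ is semistable at all finite places. The inertia groups at finite places not dividing $\ell$ then act unipotently on $X_\ell$.

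\item[(C)] (Raynaud \cite[Cor.~3.4.4]{Raynaud}.) Let $K$ be a number field, and let $I$ be an inertia group at a place above $\ell$ that is unramified over $\Q$ and of good reduction for $X$. For a suitable $n$, let $\psi:I\twoheadrightarrow\F_{\ell^n}^*$ be a fundamental character of level $n$. Then every composition factor of the $I$-module $X_\ell\otimes\bar\F_\ell$ is a character $\psi^a$, where $a=\sum_{i=0}^{n-1}a_i\ell^i$ and $a_i\in\{0,1\}$.

\item[(D)] (Hermite--Minkowski; see \cite[\S8.23]{Goss} for function fields.) A global field has only finitely many Galois extensions of given degree that are unramified at all finite places.

\item[(E)] (Weil, Chebotarev; see \cite{SerreZeta}.) Extend $X$ to an abelian scheme over a normal integral scheme of finite type over $\Z[1/q\ell]$ with function field $K$. The Frobenius elements at closed points are dense in $G_{q,X,K}$. Each of them has the same characteristic polynomial on $V_q(X)$ and $V_\ell(X)$, with integer coefficients. Its multiplier is the order of the residue field.
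\end{itemize}
\end{sect}

The next proof combines Serre's specialization argument (\cite[\S10.6]{SerreMW}; see also \cite[Lemma 2.1]{BGP}) with Hall's ramification argument \cite[\S2]{Hall}. The latter goes back to \cite{Serre72}; compare also \cite[\S2]{ALS}.

\begin{lem}\label{primitive}
If $\End(X)=\Z$, then $\Gal(K)$ acts primitively on $X_\ell$ for almost all $\ell$.
\end{lem}

\begin{proof}
We first reduce to global fields. The field $K$ is separably generated over a subfield $F$ equal to $\Q$ or $\F_p(t)$. Extend $X$ to an abelian scheme over a smooth $F$-variety with function field $K$. The fibre $Y$ at a closed point is defined over a global field $E$. For every $\ell$, specialization identifies $T_\ell(Y)$ with $T_\ell(X)$, and $G_{\ell,Y,E}$ with a subgroup of $G_{\ell,X,K}$.

The Frattini subgroup of the compact $2$-adic Lie group $G_{2,X,K}$ is open. By Hilbert's irreducibility theorem we can choose the point so that $G_{2,Y,E}$ maps onto the finite Frattini quotient, and then $G_{2,Y,E}=G_{2,X,K}$. The algebra $\End(Y)\otimes\Q_2$ embeds in the commutant of an open subgroup of this group, so $\End(Y)=\Z$ by (A) for $X$. Primitivity of $Y_\ell$ implies that of $X_\ell$. We may therefore assume that $K$ is global and, after a finite extension, that $X$ is semistable.

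Let $K'$ be the compositum of all Galois extensions of $K$ of degree at most $(2g)!$ that are unramified at all finite places. By (D), $K'/K$ is finite. Discarding finitely many $\ell$, we may assume that $\ell>2g+1$, that $\Gal(K')$ acts irreducibly on $X_\ell$, and that (C) applies at all places above $\ell$ if $K$ is a number field.

Let $X_\ell=W_1\oplus\dots\oplus W_r$, where the $W_i$ are nonzero and are permuted by $\Gal(K)$. We claim that every inertia group $I$ at a finite place preserves each $W_i$. Then $\Gal(K')$ preserves each $W_i$ as well, so $r=1$, as required.

Suppose that $\sigma\in I$ permutes $W_1,\dots,W_m$ cyclically, where $1<m\le2g$. Let $\zeta\in\bar\F_\ell^*$ have order $m$. On $(W_1\oplus\dots\oplus W_m)\otimes\bar\F_\ell$, the operator that multiplies $W_i$ by $\zeta^i$ conjugates $\sigma$ to $\zeta\sigma$. Hence
\begin{equation}\label{ratio}
\text{two eigenvalues of $\sigma$ have a ratio of order $m$.}
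\end{equation}
If the place does not divide $\ell$, this contradicts (B).

If the place divides $\ell$, use (C) and put $N=\ell^n-1$. The elements $\sigma$ for which $\psi(\sigma)$ has order $N$ generate $I$, so it is enough to consider these. The eigenvalues of such a $\sigma$ have the form $\psi(\sigma)^a$ with $0\le a\le N/(\ell-1)$. By \eqref{ratio}, $N$ divides $m(a-b)$ for two such exponents $a>b$. This is impossible, because
$$0<m(a-b)\le 2gN/(\ell-1)<N. \qedhere$$
\end{proof}

The use of Frobenius elements to compare different primes is due to Serre \cite{SerreIV}. For results close to the next one, see \cite{LP} and \cite[\S8]{ZMMJ}.

\begin{lem}\label{transfer}
Suppose that $\End(X)=\Z$ and that $G_{q,X,K}\supset\Sp(T_q(X))$ for one prime $q$. Then for every $\ell$ the group $G_{\ell,X,K}$ is open and of finite index in $\Gp(T_\ell(X))$.
\end{lem}

\begin{proof}
The group $\Sp(T_q(X))$ contains generic elements: take a diagonal matrix with entries $a_1^{\pm1},\dots,a_g^{\pm1}$, where the $a_i\in\Z_q^*$ are multiplicatively independent. Being generic is an open condition on $\gamma$, since it says that $\gamma\otimes\gamma^{-1}$ has the largest possible number of distinct eigenvalues. By (E), some Frobenius element is generic on $V_q(X)$. Its image $\gamma$ in $G_{\ell,X,K}$ is then generic too.

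Let $\g$ be the Lie algebra of $G_{\ell,X,K}$; it is normalized by $\gamma$. A $\g$-stable subspace of $V_\ell(X)\otimes\bar\Q_\ell$ is stable under an open subgroup of $G_{\ell,X,K}$. So $\g$ acts absolutely irreducibly by (A), and Lemma \ref{lie} gives $\g\supset\ssp(V_\ell(X))$. The multiplier of $\gamma$ has infinite order, so no open subgroup of $G_{\ell,X,K}$ lies in $\Sp(T_\ell(X))$. Hence $\g=\gp(V_\ell(X))$. This means that $G_{\ell,X,K}$ is open in the compact group $\Gp(T_\ell(X))$.
\end{proof}

\section{Reduction of toric dimension one}\label{toric}

\begin{defn}
An abelian variety $X$ over $K$ has \emph{property} (T) if it extends to a semiabelian scheme $\X$ over a discrete valuation ring $R$ with fraction field $K$, such that the closed fibre is an extension of an abelian variety by a torus of dimension one.
\end{defn}

\begin{sect}\label{neron}
Property (T) persists over every finite extension of $K$: extend the valuation and base change $\X$. Let $k$ be the residue field of $R$, let $I\subset\Gal(K)$ be an inertia group, and let $\N$ be the N\'eron model of $X$ over $R$. We use two standard facts. First, $\X$ is the identity component of $\N$ \cite[\S7.4, Prop.~3]{BLR}. Second, if $m$ is invertible in $k$, reduction identifies the group of invariants $X_m^I$ with the $m$-torsion of $\N(\bar k)$ (\cite[\S1, Lemma 2]{ST}, \cite[\S7.3, Prop.~3]{BLR}).
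\end{sect}

Part (a) of the next lemma is the argument of \cite[Th.~3.1]{Z}. Part (b) is well known; compare \cite[\S1]{AGP}.

\begin{lem}\label{local}
Let $X$ be principally polarized, of dimension $g$, with property {\rm(T)}.
\begin{itemize}
\item[(a)] There is a unital ring homomorphism $\End(X)\to\Z$.
\item[(b)] For almost all $\ell$, the group $G_{\ell,X,K}$ contains a transvection $\tau_v^c$ with $v\in T_\ell(X)^\circ$ and $c\in\Z_\ell^*$.
\end{itemize}
\end{lem}

\begin{proof}
(a) After a finite extension, all endomorphisms are defined over $K$. They then act on $\N$, hence on the maximal torus $\mathbb G_m$ of $\X_{\bar k}$, and $\End(\mathbb G_m)=\Z$.

(b) Let $\ell$ be different from $\fchar(k)$ and prime to the number of components of $\N_{\bar k}$. Put $T=T_\ell(X)$. By \ref{neron}, $X_{\ell^n}^I\cong(\Z/\ell^n\Z)^{2g-1}$ for all $n$. So the saturated submodule $T^I$ has rank $2g-1$, and it equals $v^\perp$ for some $v\in T^\circ$.

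An element $\sigma\in I$ fixes the $\ell$-power roots of unity and so preserves the form. It fixes $v^\perp$ pointwise, whence $(\sigma-1)T\subset(v^\perp)^\perp=\Z_\ell v$. Thus $\sigma$ acts as $\tau_v^c$ for some $c$. Since $X_\ell^I\ne X_\ell$, the constant $c$ is a unit for some $\sigma$.
\end{proof}

\begin{thm}\label{big}
Let $K$ be finitely generated. Let $X$ be a principally polarized abelian variety over $K$ with property {\rm(T)} and with $\End(X)=\Z$. Then assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold for $X$.
\end{thm}

\begin{proof}
The field $K$ is infinite, since it has a discrete valuation. The hypotheses persist over $L$, so we may take $L=K$. By Lemmas \ref{primitive} and \ref{local}(b), Lemma \ref{trans} applies to $G_{\ell,X,K}$ for almost all $\ell$. It gives $G_{\ell,X,K}\supset\Sp(T_\ell(X))$. Lemma \ref{transfer} now gives (i).

If $\fchar(K)=0$, then $K$ is finite over a purely transcendental extension of $\Q$, over which all cyclotomic polynomials remain irreducible. So the cyclotomic character $\Gal(K)\to\prod_\ell\Z_\ell^*$ has open image. For almost all $\ell$ the multiplier therefore maps $G_{\ell,X,K}$ onto $\Z_\ell^*$, and $G_{\ell,X,K}=\Gp(T_\ell(X))$.

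The assertions about $\tilde G_{\ell,X,K}$ follow, because reduction modulo $\ell$ is surjective for the smooth group schemes $\Sp$ and $\Gp$.
\end{proof}

\section{Alternating groups and points of order $2$}\label{two}

Let $B$ be a set with $2g\ge4$ elements. We regard the permutation module $\F_2^B$ as the group of subsets of $B$ under symmetric difference. Both parts of the following lemma are standard; compare \cite[\S2]{ZPLMS}.

\begin{lem}\label{alt}
\begin{itemize}
\item[(a)] The group $\Alt(B)$ has no proper subgroup of index at most $g$.
\item[(b)] An $\Alt(B)$-stable subspace of $\F_2^B$ has dimension $0$, $1$, $2g-1$ or $2g$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Every homomorphism $\A_{2g}\to\ST_g$ is trivial. For $g\ge3$ this holds because $\A_{2g}$ is simple of order greater than $g!$. For $g=2$ it holds because $\A_4$ is generated by $3$-cycles.

(b) Suppose that the subspace contains a set $C\ne\emptyset,B$. Choose a $3$-cycle $\sigma$ that moves a point of $C$ out of $C$. The set $C+\sigma C$ is nonempty, has even cardinality and lies in the support of $\sigma$, so it has two elements. Its translates under the doubly transitive group $\Alt(B)$ span the hyperplane of even subsets.
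\end{proof}

\begin{lem}\label{isotypic}
Let $\Gal(K)$ act on $B$ through a group containing $\Alt(B)$. Let $X$ be an abelian variety over $K$ with $X_2\cong\F_2^B$ as Galois modules. Then the algebra $\End(X)\otimes\Q$ is simple.
\end{lem}

\begin{proof}
Over $\bar K$, the $g$-dimensional variety $X$ has at most $g$ isotypic components, and $\Gal(K)$ permutes them. Let $Y$ be one of them. Its stabilizer has index at most $g$ in $\Gal(K)$. So by Lemma \ref{alt}(a), the stabilizer still induces every even permutation of $B$. Thus $Y_2$ is a nonzero $\Alt(B)$-stable subspace of $X_2$, of even dimension $2\dim(Y)$. Lemma \ref{alt}(b) gives $Y=X$. Hence $X$ is isogenous over $\bar K$ to a power of a simple abelian variety.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $B$ be the set of roots of $u$. The Galois module $X_2$ is the group of even subsets of the root set $B\cup\{t_1,t_2\}$ of $f$, taken modulo complementation \cite[Ch.~IIIa, \S2]{Mumford}. Each class has a unique representative not containing $t_1$. Intersecting this representative with $B$ gives an isomorphism of Galois modules $X_2\cong\F_2^B$. By Lemma \ref{isotypic}, the algebra $\End(X)\otimes\Q$ is simple.

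The affine curves $y^2=f(x)$ and $w^2=z^{2g+2}f(1/z)$ glue to a flat double cover $\mathcal C$ of $\mathbf P^1_R$. Its generic fibre is smooth. Its closed fibre is given by $y^2=(x-\bar t_1)^2\bar u(x)$, where $\bar u$ is separable of degree $2g$ and $\bar u(\bar t_1)\ne0$. This fibre is geometrically integral, and its only singularity is one node. So $\Pic^0_{\mathcal C/R}$ is a semiabelian scheme with generic fibre $X$, and its closed fibre has toric dimension one \cite[\S9.4, Th.~1, and \S9.2, Ex.~8]{BLR}. Thus $X$ has property (T).

Lemma \ref{local}(a) gives a unital homomorphism $\End(X)\otimes\Q\to\Q$. It is injective because its source is simple. Hence $\End(X)=\Z$. If $K$ is finitely generated, Theorem \ref{big} gives (i) and (ii). \qed

\end{document}
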